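\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sd}{\mathbb{S}_\delta}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
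{\LARGE\bf Quasilinear SPDEs with coloured noise:\\[2mm]
H\"older continuity with a measurable\\[2mm] diffusion matrix}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{8mm}

\noindent{\bf Abstract:} We consider the equation
$du=[\dv(a(u)\nabla u)+f(u)]dt+h(u)F(dt,x)$ on $\R^d$, $d\ge1$. The Gaussian noise $F$ is white in
time, and its homogeneous spatial covariance may be singular. Under the reinforced Dalang condition we
prove an estimate of De Giorgi--Nash type: all the moments of a H\"older norm of the solution are
bounded by constants which depend on the matrix $a$ only through its ellipticity bounds. This gives
global H\"older continuous solutions for every bounded, measurable, uniformly elliptic $a$. When $a$
is uniformly continuous and $f,h$ are Lipschitz, the solution is unique and has the H\"older exponents
of the linear heat equation. The condition on the noise is shown to be necessary.

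\section{Introduction}

The sample paths of parabolic stochastic partial differential equations (SPDEs) with a spatially
correlated noise are usually studied in one of two ways. One can integrate the fundamental solution
against a martingale measure (\cite{Wa}, \cite{Da}, \cite{SaS}), or one can combine the $L_p$-theory
of Krylov \cite{K99} with a Sobolev embedding. Ferrante and Sanz-Sol\'e \cite{FSS} took the second
route in order to admit random coefficients. They obtained jointly H\"older continuous solutions on
$\R^d$ under the reinforced Dalang condition, (H3) below, provided that the leading coefficients have
more than $3/2$ derivatives in space.

A basic source of random coefficients is a diffusivity which depends on the solution:
\begin{equation}\label{eq}
du=\big[\dv(a(u)\nabla u)+f(u)\big]dt+h(u)F(dt,x),\qquad u(0,\cdot)=u_0 .
\end{equation}
Here no regularity of $a(u(t,x))$ is known beforehand. In the absence of noise this difficulty is
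settled by the theorem of De Giorgi and Nash, which bounds a H\"older norm of $u$ using ellipticity
alone. There are stochastic versions of that theorem for noises which are functions of the space
variable (\cite{KNP}, \cite{DDH}, \cite{HWW}, and \cite{ASV} for transport noise). Their proofs do not
extend to a singular covariance, such as a Riesz kernel. The It\^o correction in the energy inequality
is then infinite. Subtracting a stochastic convolution $V$ does not help, since it leaves the product
of the measurable function $a(u)$ with the distribution $\nabla V$.

In this paper we prove that the De Giorgi--Nash estimate nevertheless holds for (\ref{eq}), in every
dimension and for every noise satisfying the reinforced Dalang condition (Theorem \ref{main}). Its
constants involve only the ellipticity of $a$, the linear growth of $f$ and $h$, and the size of the
noise. We deduce that (\ref{eq}) has a global H\"older continuous solution, with moments of all orders,
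when $a$ is a merely measurable matrix and $f,h$ are continuous (Theorem \ref{exist}).

Quasilinear equations with a singular noise have been treated before by two groups of methods. When
$a$ is scalar, the drift is monotone in $H^{-1}$ (see \cite{KR}). For $d=1$ and space-time white noise,
this structure underlies the H\"older estimates of Otto and Weber \cite{OW1} in the additive case, and
the martingale solutions of Dareiotis, Gerencs\'er and Gess \cite{DGG} in the multiplicative one. See
also \cite{OW2} for the monotone operator $\dv A(\nabla u)$. For a general matrix $a$ this monotonicity
is lost. The theory of singular SPDEs gives local solutions (\cite{GH}, \cite{BHK}), a priori bounds
for small solutions (\cite{OSSW}), and global solutions of equations of KPZ type (\cite{BGN},
\cite{SS}). It rests on expansions of the coefficients in the variable $u$, and needs several of their
derivatives. For a general matrix $a$ and a singular covariance, we know of no earlier estimate which
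is independent of the smoothness of $a$.

Our proof does not rely on an energy estimate. De Giorgi's method compares the solution with constants.
We compare it with the solutions of the SPDE which \emph{start} from constants, because the
$L_1$-contraction inequality between two solutions has no It\^o correction. If these special solutions
stay close to their initial values, then on small scales $u$ almost satisfies the entropy inequalities
of Kru\v zkov \cite{Kz}. These inequalities force the oscillation to decay, by a duality with
non-divergence equations in the manner of Fabes and Stroock \cite{FS} and Escauriaza \cite{Es}. It
remains to show that the special solutions do stay close to constants. Their local averages are
controlled by spatial homogeneity and Bismut's perturbation argument \cite{Bi}. Their oscillation is
controlled by the H\"older estimate itself, and interpolation between the two closes the argument. We
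also use Burkholder's good-$\lambda$ method \cite{Bu}, and compactness and absorption in the spirit of
Simon \cite{Si}. The idea of estimating the sensitivity of local averages to the noise appears, for
$d=1$ and by means of the $H^{-1}$-contraction, in \cite{OW1}.

The last two sections deal with uniqueness and sharpness. For Lipschitz $f,h$ we prove pathwise
uniqueness when $a$ is uniformly continuous or scalar (Theorem \ref{uniq}). For continuous $a$ the
H\"older exponents are those of the linear equation (Theorem \ref{opt}), and neither these exponents
nor the condition on the noise can be improved (Theorem \ref{nec}). We leave open the question of
uniqueness for a discontinuous, non-scalar $a$.

\section{Preliminaries and notation}

Let $\Gamma$ be a non-negative, non-negative definite, tempered measure on $\R^d$. Its spectral measure
$\mu$ is normalized by $\Gamma=\int e^{i\xi\cdot x}\mu(d\xi)$. Set
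\[
\|\psi\|_\ch^2=\int\Gamma(dz)\int dx\,\psi(x)\psi(x-z)=\int|\widehat\psi(\xi)|^2\mu(d\xi).
\]
The noise $F$ is the centred Gaussian process with $E F(\phi)^2=\int_0^\infty\|\phi(s,\cdot)\|_\ch^2ds$.
We regard it as a martingale measure for a filtration $(\cf_t)$ satisfying the usual conditions
(\cite{Wa}, \cite{Da}). The integral $\int_0^t\int X\,F(ds,dx)$ has bracket
$\int_0^t\|X(s,\cdot)\|_\ch^2ds$. Since $\Gamma\ge0$,
\begin{equation}\label{mono}
|\psi_1|\le\psi_2\quad\Longrightarrow\quad\|\psi_1\|_\ch\le\|\psi_2\|_\ch .
\end{equation}

We write $\|\cdot\|_p$ for the norm of $L_p(\Omega)$, $(\cdot,\cdot)$ for the inner product of
$L_2(\R^d)$ and $G_t$ for the kernel of $e^{t\Delta}$. For a matrix field $b$ we put
$b:D^2\phi=\sum b^{ij}\partial_i\partial_j\phi$ and $D^2:b=\sum\partial_i\partial_jb^{ij}$.
Cylinders are denoted by $Q_r(t,x)=(t-r^2,t)\times B_r(x)$ and $Q_r=Q_r(0,0)$. H\"older continuity
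always refers to the parabolic distance $|t-t'|^{1/2}+|x-x'|$, so that exponent $\gamma$ means
$\gamma/2$ in time and $\gamma$ in space. The corresponding seminorm on a set $D$ is $[u]_{\gamma,D}$,
and $|u|_{\gamma,D}=\sup_D|u|+[u]_{\gamma,D}$. The initial condition is deterministic, and
$|u_0|_\gamma$ is its norm on $\R^d$.

Fix $\delta\in(0,1]$. Let $\Sd$ be the set of symmetric $d\times d$ matrices with eigenvalues in
$[\delta,\delta^{-1}]$. Our hypotheses are the following.
\begin{description}
\item[(H1)] $a:\R\to\Sd$ is Borel measurable.
\item[(H2)] $f,h:\R\to\R$ are continuous and $|f(u)|+|h(u)|\le k(1+|u|)$.
\item[(H3)] For some $\eta\in(0,1)$, $\displaystyle\int_{\R^d}\frac{\mu(d\xi)}{(1+|\xi|^2)^\eta}<\infty$.
\end{description}
We have $\Gamma(B_r(y))\le Cr^d(\Gamma*G_{r^2})(y)\le Cr^d\int e^{-r^2|\xi|^2}\mu(d\xi)$. Hence (H3)
provides a constant $N$ such that
\begin{equation}\label{ball}
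\sup_{y\in\R^d}\Gamma(B_r(y))\le Nr^{d-2\eta},\qquad 0<r\le1 .
\end{equation}

\begin{example}
For the Riesz kernel $\Gamma(dx)=|x|^{-\alpha}dx$, $0<\alpha<2\wedge d$, (H3) holds with any
$\eta\in(\alpha/2,1)$. For space-time white noise in dimension one it holds with any $\eta\in(1/2,1)$.
\end{example}

Set $A(u)=\int_0^ua(c)dc$, so that $\dv(a(u)\nabla u)=D^2:A(u)$.

\begin{definition}
A solution of (\ref{eq}) is a continuous adapted random field $u$ on $\R_+\times\R^d$ such that, for
every $\phi\in\cc_0^\infty(\R^d)$, a.s. for all $t\ge0$,
\begin{align}
(u(t),\phi)=(u_0,\phi)&+\int_0^t\!\!\int\big[A(u):D^2\phi+f(u)\phi\big]dx\,ds\nonumber\\
&+\int_0^t\!\!\int h(u)\phi\,F(ds,dx).\label{weak}
\end{align}
We speak of a martingale solution when the filtered probability space and the noise are not prescribed.
\end{definition}

\section{Entropy inequalities for the deterministic equation}

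In this section we show that the oscillation of a continuous function decays if the function satisfies
the entropy inequalities for $\partial_tv=D^2:A(v)$, exactly or approximately. We assume (H1), and we
do not assume that the function has a gradient.

For $v,c\in\R$ and a smooth function $\phi(t,x)$, define
\[
\ce(v,c;\phi)=(v-c)^+\partial_t\phi+\big(A(v\vee c)-A(c)\big):D^2\phi .
\]
With $C=C(d,\delta)$ we have
\begin{equation}\label{lip}
|\ce(v,c;\phi)-\ce(v',c';\phi)|\le C\big(|v-v'|+|c-c'|\big)\big(|\partial_t\phi|+|D^2\phi|\big).
\end{equation}
If $v$ is continuous on an open set $O\subset\R^{d+1}$ and $\phi\in\cc_0^\infty(O)$, put
\[
\cd^+(v,c,\phi)=-\iint\ce(v,c;\phi)\,dx\,dt,\qquad\cd^-(v,c,\phi)=-\iint\ce(c,v;\phi)\,dx\,dt .
\]
We call $v$ an \emph{entropy solution} in $O$ if $\cd^\pm(v,c,\phi)\le0$ for all $c\in\R$ and all
$\phi\ge0$. Taking $|c|$ large, we see that then $\partial_tv=D^2:A(v)$ in the sense of distributions.
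The notion is preserved by translations, parabolic dilations and invertible affine changes of $v$; the
last of these replace $a$ by another function satisfying (H1).

We first quote two results on the operator $\cl=\partial_t+b:D^2$, where $b(t,x)$ is smooth and
$\Sd$-valued. The positive constants $C,\nu$ in them depend only on $d$ and $\delta$.
\begin{description}
\item[(K1)] (\cite{K76}) Let $R\le3$ and $0\le g\in\cc_0^\infty(Q_R)$. Let $\psi$ solve $\cl\psi=-g$
in $Q_R$ and vanish on the top and on the lateral boundary. Then $0\le\psi\le C\|g\|_{L_{d+1}}$.
\item[(K2)] (\cite{K12}, Section 1) Let $\psi\ge0$ be smooth on $[0,2]\times\overline B_1$, with
$\cl\psi\le0$. Then, for every $\lambda>0$,
\[
\big|\{(t,x)\in(1,2)\times B_1:-\cl\psi\ge\lambda\}\big|\le C\big(\psi(0,0)/\lambda\big)^\nu .
\]
\end{description}

\begin{lemma}\label{dg}
There exist $\gamma_0\in(0,1)$ and $C_0$, depending only on $d,\delta$, such that every bounded entropy
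solution in $Q_1$ satisfies
\[
\osc_{Q_r}v\le C_0r^{\gamma_0}\osc_{Q_1}v,\qquad0<r\le1 .
\]
\end{lemma}

\begin{proof}
We shall use the following regularization. Let $w\ge0$ be continuous and let $M$ be a continuous
symmetric matrix field with $\delta wI\le M\le\delta^{-1}wI$. Suppose that $\partial_tw\le D^2:M$ in
the sense of distributions. For a mollifier $\rho_\eps\ge0$ in $(t,x)$, put
\[
w_\eps=w*\rho_\eps+\eps,\qquad b=(M*\rho_\eps+\eps I)/w_\eps .
\]
Then $b$ is smooth and $\Sd$-valued, and $\partial_tw_\eps\le D^2:(bw_\eps)$ on a slightly smaller set.
If $\partial_tw=D^2:M$, this is an equality. The operator $\cl$ below is built from this $b$.

{\bf Step 1}: Let $v$ be an entropy solution near $\overline Q_1$ and let $w=(c-v)^+$. We claim that
\begin{equation}\label{gain}
\|w\|_{L_{1+1/d}(Q_r)}\le C(R-r)^{-2}\|w\|_{L_1(Q_R)},\qquad\tfrac12\le r<R\le1 .
\end{equation}
Regularize $w$, with $M=A(c)-A(v\wedge c)$. Take $0\le g\in\cc_0^\infty(Q_r)$, $g\not\equiv0$, and
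$\psi$ as in (K1), so that $0\le\psi\le m:=C\|g\|_{L_{d+1}}$. Let $0\le\chi\le1$ be smooth, equal to
$1$ on $Q_r$ and equal to $0$ near the bottom and the lateral boundary of $Q_R$, with
$|\cl\chi|\le C(R-r)^{-2}$. Put
\[
\phi=J(\psi+m,m\chi),\qquad J(y_1,y_2)=\frac{y_1y_2}{y_1+y_2}.
\]
The function $J$ is concave, and its partial derivatives take values in $[0,1]$. Where $\chi=1$, the
first one is at least $1/9$. Therefore $\cl\phi\le-g/9+Cm(R-r)^{-2}$. Since
$\frac d{dt}\int w_\eps\phi\,dx\le\int w_\eps\cl\phi\,dx$, we get $0\le\iint_{Q_R}w_\eps\cl\phi$, that
is,
\[
\iint w_\eps g\le C(R-r)^{-2}\|g\|_{L_{d+1}}\iint_{Q_R}w_\eps .
\]
Letting $\eps\to0$, we obtain (\ref{gain}) by duality.

{\bf Step 2}: There is $m_0(d,\delta)>0$ with the following property. If $v\ge0$ is as in Step 1,
$c>0$ and $|Q_1\cap\{v<c\}|\le m_0$, then $v\ge c/2$ on $Q_{1/2}$.

Indeed, let $r_j=(1+2^{-j})/2$ and $I_j=c^{-1}\|(cr_j-v)^+\|_{L_1(Q_{r_j})}$. Then $I_0\le m_0$ and
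$|Q_{r_j}\cap\{v<cr_{j+1}\}|\le2^{j+2}I_j$. H\"older's inequality and (\ref{gain}) give
\[
I_{j+1}\le C8^jI_j^{1+1/(d+1)} .
\]
Hence $I_j\to0$ if $m_0$ is small enough.

{\bf Step 3}: Let $v$ be an entropy solution with values in $[0,1]$ near $\overline Q_3$. Replacing $v$
by $1-v$ if necessary, we assume that $\int_{B_1}v(-8,x)dx\ge|B_1|/2$. Let $O_c=Q_1\cap\{v<c\}$, and
choose $g\in\cc_0^\infty(O_c)$ with $0\le g\le1$ and $|\{g=1\}|\ge|O_c|/2$. Regularize $w=v$, with
$M=A(v)$, and let $\psi$ be as in (K1) with $R=3$. For $|x|<1$, (K2) rescaled to
$(-8,0)\times B_2(x)$ yields
\[
\psi(-8,x)\ge C^{-1}|O_c|^{1/\nu}.
\]
The outer normal derivative of $\psi$ on $\partial B_3$ is non-positive. Green's formula therefore gives
$\frac d{dt}\int_{B_3}w_\eps\psi\ge-\int_{B_3}w_\eps g$. Integrating over $(-8,0)$ and letting
$\eps\to0$, we find
\[
c|Q_1|\ge\iint vg\ge C^{-1}|O_c|^{1/\nu}.
\]
Thus $|O_c|\le m_0$ for some $c=c(d,\delta)\in(0,1)$. By Step 2, $\osc_{Q_{1/2}}v\le1-c/2$.

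By continuity and an affine change, it follows that $\osc_{Q_{1/2}}v\le(1-c/2)\osc_{Q_3}v$ for every
entropy solution near $\overline Q_3$. We iterate this inequality on the cylinders $Q_{6^{-j}}(-s,0)$,
$j\ge1$, and let $s\downarrow0$. This proves the lemma.
\end{proof}

\begin{lemma}\label{approx}
Let $0<\gamma<\gamma_0$ and $L\ge1$. There exist $\theta,\kappa\in(0,1)$ and a finite set $\Phi$ of
non-negative functions in $\cc_0^\infty(Q_1)$, depending only on $d,\delta,\gamma,L$, with the following
property. Suppose that $[v]_{\gamma,\overline Q_1}\le1$, and that $\cd^\pm(v,c,\phi)\le\kappa$ for all
$\phi\in\Phi$ and all $c$ in the range of $v$. Then
\[
\osc_{Q_\theta}v\le\theta^\gamma/L .
\]
\end{lemma}

\begin{proof}
The quantities $\cd^\pm(v,c,\phi)$ are constant in $c$ for $c\le\min v$ and for $c\ge\max v$. The
hypothesis therefore holds for every $c\in\R$. Fix $\theta$ with $3C_0\theta^{\gamma_0}<\theta^\gamma/L$,
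and a sequence $(\phi_i)$ which is dense among the non-negative functions of $\cc_0^\infty(Q_1)$.

Suppose that for every $n\ge2$ the statement fails with $\kappa=1/n$ and $\Phi=\{\phi_1,\dots,\phi_n\}$,
for some $v_n$ and $a_n$. We may assume that $v_n(0,0)=0$. Along a subsequence, $v_n\to v$ uniformly and
$A_n\to A$ locally uniformly. Since $\Sd$ is closed and convex, $A'\in\Sd$ a.e. The limit $v$ is an
entropy solution with $\osc_{Q_1}v\le3$ and $\osc_{Q_\theta}v\ge\theta^\gamma/L$. This contradicts
Lemma \ref{dg}.
\end{proof}

\section{SPDEs with a measurable diffusion matrix}

In this section we prove the H\"older estimate for regularized equations, with constants independent of
the regularization. We then pass to the limit.

We say that (\ref{eq}) is \emph{regular} if the following conditions hold.
\begin{description}
\item[(R1)] $a:\R\to\Sd$ is smooth with bounded derivative, and $f,h$ are bounded and Lipschitz.
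\item[(R2)] $\Gamma$ has a non-negative density which is a finite sum $\sum_mc_m\cos(m\cdot x)$, where
$c_m\ge0$ and $m\in\frac{2\pi}\ell\Z^d$ for some $\ell>0$. The function $u_0$ is smooth and
$\ell$-periodic.
\end{description}
In this case $F(dt,x)=e(x)\cdot dW_t$. Here $W$ is a finite-dimensional Brownian motion, and the
components of $e(x)$ are $\sqrt{c_m}\cos(m\cdot x)$ and $\sqrt{c_m}\sin(m\cdot x)$. Notice that
$|(e,\psi)|=\|\psi\|_\ch$.

We recall two known facts on regular equations.

First, there is a unique periodic solution with paths in $C_tL_2\cap L_{2,t}H^1$ over a period cell.
It is a measurable adapted functional of $W$; see \cite{DHV} and \cite{HZ}. The term $f$ is absent in
these references, but it is harmless: Galerkin approximation and compactness give a martingale solution,
and Lemma \ref{kato} below gives pathwise uniqueness. Since $e(\cdot+y)$ is an orthogonal transform of
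$e$, a solution with constant initial value is stationary in $x$.

Second, there is $\gamma_1=\gamma_1(d,\delta)>0$ such that
\begin{equation}\label{qual}
E\,|u|^p_{\gamma_1,[0,T]\times\R^d}<\infty\qquad\text{for all }p,T<\infty .
\end{equation}
This is the argument of \cite{DDH}. The solution of $dV=\Delta V\,dt+h(u)e\cdot dW$, $V(0)=0$, is
H\"older continuous and has its gradient in every $L_p$, with all moments (\cite{K99}). The difference
$w=u-V$ satisfies
\[
\partial_tw=\dv\big(a(u)\nabla w+(a(u)-I)\nabla V\big)+f(u),
\]
and the De Giorgi--Nash theorem (\cite{LSU}, Chapter III) applies to it. The resulting bound depends on
$\Gamma(0)$. We shall use only its finiteness.

Set $\gamma_*=\gamma_0\wedge\gamma_1$. For the rest of the section we fix $\eta\in(0,1)$ and
\[
\beta=1-\eta,\qquad0<\gamma<\gamma_*\wedge\beta,\qquad q=\frac{d+4}{\beta-\gamma}.
\]

The next lemma is the local form of the classical $L_1$-contraction (\cite{DHV}, \cite{HZ}).

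\begin{lemma}\label{kato}
Let $a$ and $\Gamma$ be as in (R1), (R2). Let $u$ be a periodic adapted process, with paths in
$C_tL_2\cap L_{2,t}H^1$, such that
\[
du=\big[\dv(a(u)\nabla u)+g\big]dt+He\cdot dW
\]
for some bounded, periodic, predictable $g,H$. Let $\tilde u,\tilde g,\tilde H$ be another such triple.
Let $\phi(t,x)\ge0$ be smooth with compact support, and let $\sigma\le\tau$ be bounded stopping times.
Fix a constant $k_0$, and consider the event on which $|H-\tilde H|\le k_0|u-\tilde u|$ at the points
of the support of $\phi$ with $\sigma<t<\tau$. Almost surely on this event,
\begin{align*}
\big((u-\tilde u)^+(\tau),\phi(\tau)\big)&\le\big((u-\tilde u)^+(\sigma),\phi(\sigma)\big)
+\int_\sigma^\tau\!\!\int\big[\ce(u,\tilde u;\phi)+|g-\tilde g|\phi\big]dx\,dt\\
&\quad+\int_\sigma^\tau\big(\one_{\{u>\tilde u\}}(H-\tilde H)e,\phi\big)\cdot dW .
\end{align*}
\end{lemma}

\begin{proof}
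Take $\Psi_\eps\in\cc^2(\R)$ with $\Psi_\eps=0$ on $(-\infty,0]$, $\Psi_\eps'=1$ on $[\eps,\infty)$ and
$0\le\Psi_\eps''\le2/\eps$. Put $z=u-\tilde u$ and apply It\^o's formula (\cite{DHV}, Proposition A.1)
to $(\Psi_\eps(z),\phi)$. On the given event, the two terms containing $\Psi_\eps''$ satisfy
\begin{align*}
-\Psi_\eps''(z)\phi\,\nabla z\cdot\big(a(u)\nabla u-a(\tilde u)\nabla\tilde u\big)
&\le C\Psi_\eps''(z)z^2|\nabla\tilde u|^2\phi\le C\eps|\nabla\tilde u|^2\phi,\\
\tfrac12\Psi_\eps''(z)|H-\tilde H|^2\Gamma(0)\phi&\le C\eps\phi ,
\end{align*}
with $C$ independent of $\eps$. As $\eps\to0$, the remaining second order term tends to
\[
-\iint\one_{\{z>0\}}\sum_{i,j}\partial_i\phi\,\partial_j\big(A^{ij}(u)-A^{ij}(\tilde u)\big)
=\iint\big(A(u\vee\tilde u)-A(\tilde u)\big):D^2\phi .
\]
The other terms converge by dominated convergence. For the stochastic integral, the convergence is in
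probability and uniform in time.
\end{proof}

We now introduce the solutions which start from a constant. Let $\Gamma$ satisfy (R2), and (\ref{ball})
with $N=1$. Denote by $\mathcal U(\Gamma)$ the set of solutions of all the regular equations with this
covariance for which $u_0=0$, $f=0$ and $|h|\le1$. Define
\[
K=K(\Gamma)=1\vee\sup_{u\in\mathcal U(\Gamma)}\ \sup_{0<t\le1}t^{-\beta/2}\|u(t,0)\|_q .
\]
This number is finite. Indeed, It\^o's formula for the integral of $|u|^q$ over a period cell, together
with stationarity, gives
\[
E|u(t,0)|^q\le q^2\,\Gamma(0)\int_0^tE|u(s,0)|^{q-2}ds ,
\]
and so $\|u(t,0)\|_q\le q(\Gamma(0)t)^{1/2}$. We shall prove that $K$ is in fact bounded independently
of $\Gamma$. We begin with local averages.

\begin{lemma}\label{avg}
Let $u\in\mathcal U(\Gamma)$ and $t\le1$, and let $\phi$ be bounded and supported in a ball of radius
one. Then
\[
\|(u(t),\phi)\|_q\le C(d,\delta,q)\sup|\phi| .
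\]
\end{lemma}

\begin{proof}
By stationarity we may assume that the ball is $B_1$, and we normalize $\sup|\phi|=1$. The integral of
$u$ over a period cell is a centred martingale, and $Eu(t,x)$ does not depend on $x$. Hence
$Y=(u(t),\phi)$ is centred. Working with the filtration of $W$, we write $Y=\int_0^t\xi_s\cdot dW_s$.
By Burkholder's inequality, it suffices to show that $|\xi|\le C(d,\delta)$.

Let $\zeta$ be bounded and predictable, and let $\eps>0$. Let $P_\eps$ be the Girsanov measure under
which $W^\eps=W-\eps\int_0^\cdot\zeta_sds$ is a Brownian motion on $[0,t]$. Then $u$ solves the equation
driven by $W^\eps$, with the additional drift $g=\eps h(u)e\cdot\zeta$. Let $\tilde u$ solve the
equation driven by $W^\eps$ without this drift. Its law under $P_\eps$ is the law of $u$ under $P$.
Therefore $E_\eps Y=E_\eps(u(t)-\tilde u(t),\phi)$.

Set $\varpi(x)=\exp(-\sqrt{1+|x|^2})$. Then $|D^2\varpi|\le C\varpi$, and $\|\varpi\|_\ch\le C$ by
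(\ref{ball}). With $\psi=\varpi\,\mathrm{sgn}(e\cdot\zeta_s)$, (\ref{mono}) gives
\[
(|g(s)|,\varpi)\le\eps\,\zeta_s\cdot(e,\psi)\le\eps|\zeta_s|\,\|\varpi\|_\ch\le C\eps|\zeta_s| .
\]
By periodicity and approximation, Lemma \ref{kato} holds with the test function $\varpi$. We apply it
to $(u,\tilde u)$ and to $(\tilde u,u)$, take expectations and use Gronwall's lemma. This yields
\[
E_\eps Y\le CE_\eps\big(|u(t)-\tilde u(t)|,\varpi\big)\le C\eps\,E_\eps\int_0^t|\zeta_s|ds .
\]
On the other hand, $E_\eps Y=\eps E\int_0^t\xi_s\cdot\zeta_sds+o(\eps)$. Dividing by $\eps$ and letting
$\eps\to0$, we obtain
\[
E\int_0^t\xi_s\cdot\zeta_s\,ds\le CE\int_0^t|\zeta_s|ds .
\]
The choice $\zeta=\one_{\{|\xi|>C\}}\xi/|\xi|$ shows that $|\xi|\le C$ a.e.
\end{proof}

For the solution of a regular equation, put
\[
\cz_p(T)=\sup_x\big\||u|_{\gamma,[0,T]\times B_1(x)}\big\|_p,\qquad
\cs_p(T)=\sup_x\Big\|\sup_{[0,T]\times B_1(x)}|u|\Big\|_p .
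\]
Both are finite by (\ref{qual}). A covering argument gives a constant $c_d\ge1$ such that
\begin{equation}\label{cover}
\sup_x\big\||u|_{\gamma,[0,T]\times B_2(x)}\big\|_p\le c_d\cz_p(T).
\end{equation}
For $\rho\le1$, let $\phi_\rho$ be a fixed smooth probability density supported in $B_\rho$. Comparing
$u$ with its averages at the points of a finite $\rho$-net, we get, for $T\le T_0$,
\begin{equation}\label{interp}
\cs_p(T)\le2c_d\rho^\gamma\cz_p(T)+C(d,\rho,T_0)\sup_{t\le T,\,y\in\R^d}\big\|(u(t),\phi_\rho(\cdot-y))\big\|_p .
\end{equation}

The following proposition is the central step.

\begin{proposition}\label{key}
Consider a regular equation for which (\ref{ball}) holds with $N=1$, and
$|f(u)|+|h(u)|\le1+k|u|$ for some $k\ge0$. Then, for $p\ge2$ and $0<T\le T_0$,
\[
\cz_p(T)\le C\big(|u_0|_\gamma+K+\cs_p(T)\big).
\]
The constant $C$ depends only on $d,\delta,\eta,\gamma,p,T_0$ and on an upper bound for $kK$.
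\end{proposition}

\begin{proof}
We estimate the norm on $[0,T]\times B_1$; the argument is the same for any other centre. Take
$L=16c_d$ in Lemma \ref{approx}, and let $\theta,\kappa,\Phi$ be given by that lemma. Extend $u$ by
$u(t)=u_0$ for $t<0$. For $t\ge0$ set
\[
\Lambda(t)=|u|_{\gamma,(-\infty,t]\times B_2}=|u|_{\gamma,[0,t]\times B_2},\qquad\Lambda=\Lambda(T).
\]
This process is adapted and increasing. It is continuous by (\ref{qual}), because $\gamma<\gamma_1$.
Let $\eps,r_0\in(0,1)$ be constants to be chosen later. Fix
\[
\lambda>\lambda_0:=K+|u_0|_\gamma/\eps ,
\]
and define
\[
\tau=\inf\{t\ge0:\Lambda(t)\ge\eps\lambda\},\qquad h_\lambda(u)=h\big((-\lambda)\vee(u\wedge\lambda)\big),
\qquad k_\lambda=1+k\lambda .
\]
Then $|h_\lambda|\le k_\lambda$ and $Kk_\lambda/\lambda\le1+kK$.

{\bf Step 1}: We estimate the entropy defect in one cylinder. In this step, $C$ depends only on
$d,\delta,\eta,\gamma$. Fix $Q=Q_r(t_0,x_0)$ with $r\le1$, $t_0\in[0,T]$ and $x_0\in B_1$. Fix also
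$c\in\R$ and $\phi\in\Phi$, and put
\[
\phi_Q(t,x)=\phi\Big(\frac{t-t_0}{r^2},\frac{x-x_0}r\Big),\qquad
\sigma=t_0\wedge\big(\tau\vee(t_0-r^2)\big).
\]

If the set $Q\cap\{t<\sigma\}$ is not empty, then $\sigma\le\tau$, and the oscillation of $u$ on this
set is at most $3\eps\lambda r^\gamma$. We replace $u$ there by the constant $u(\sigma,x_0)$, integrate,
and use (\ref{lip}). This gives
\begin{equation}\label{before}
-\iint_{\{t<\sigma\}}\ce(u,c;\phi_Q)\le-\big((u(\sigma)-c)^+,\phi_Q(\sigma)\big)+C\eps\lambda r^{d+\gamma}.
\end{equation}
If the set is empty, then $\phi_Q(\sigma)=0$ and (\ref{before}) is trivial.

Let $U$ be equal to $c$ up to time $\sigma$, and let it solve
\[
dU=\dv(a(U)\nabla U)dt+h_\lambda(U)e\cdot dW
\]
afterwards. The process $(U(\sigma+\cdot)-c)/k_\lambda$ is independent of $\cf_\sigma$ and has the law
of an element of $\mathcal U(\Gamma)$. Consequently,
\begin{equation}\label{U}
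E\big(|U(\sigma+s,x)-c|^q\,\big|\,\cf_\sigma\big)\le(Kk_\lambda r^\beta)^q,\qquad0\le s\le r^2 .
\end{equation}
On the event $\{\Lambda\le\lambda\}$ we have $h(u)=h_\lambda(u)$ and $|f(u)|\le k_\lambda$ in $Q$. On
this event we apply Lemma \ref{kato} to $u$ and $U$ between $\sigma$ and $t_0$. Since $\phi_Q(t_0)=0$,
it yields, together with (\ref{lip}),
\begin{equation}\label{after}
-\iint_{\{t>\sigma\}}\ce(u,c;\phi_Q)\le\big((u(\sigma)-c)^+,\phi_Q(\sigma)\big)+\mathcal R,
\end{equation}
where
\begin{align*}
\mathcal R&=Cr^{-2}\int_\sigma^{t_0}\!\!\int_{B_r(x_0)}|U-c|\,dx\,dt+Ck_\lambda r^d(t_0-\sigma)\\
&\quad+\Big|\int_\sigma^{t_0}\big(\one_{\{u>U\}}(h_\lambda(u)-h_\lambda(U))e,\phi_Q\big)\cdot dW\Big| .
\end{align*}
Adding (\ref{before}) and (\ref{after}), we obtain, a.s. on $\{\Lambda\le\lambda\}$,
\begin{equation}\label{defect}
\cd^+(u,c,\phi_Q)\le C\eps\lambda r^{d+\gamma}+\mathcal R .
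\end{equation}

By (\ref{mono}) and (\ref{ball}), the bracket of the stochastic integral in $\mathcal R$ is at most
$Ck_\lambda^2\,r^2\,r^d\,r^{d-2\eta}=Ck_\lambda^2r^{2d+2\beta}$. Together with (\ref{U}), this shows that
\[
E(\mathcal R^q\,|\,\cf_\sigma)\le(CKk_\lambda r^{d+\beta})^q .
\]
Moreover, $\mathcal R$ vanishes outside the event $\{\sigma<t_0\}$. This event belongs to $\cf_\sigma$
and is contained in $\{\Lambda\ge\eps\lambda\}$. By Chebyshev's inequality and the choice of $q$,
\begin{equation}\label{bad}
P\big(\mathcal R>\eps\lambda r^{d+\gamma}\big)\le\big(C\eps^{-1}(1+kK)\big)^q\,r^{d+4}\,P(\Lambda\ge\eps\lambda).
\end{equation}
Exchanging the roles of $u$ and $U$, we get (\ref{defect}) and (\ref{bad}) for $\cd^-$ as well.

{\bf Step 2}: We now treat all the small scales at once. For $r=2^{-j}r_0$, $j\ge0$, let $t_0$ run over
the points $T-i(\theta r)^2/4$, $i\ge0$, which lie in $[0,T]$. Let $x_0$ run over a $\theta r/4$-net of
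$B_1$, let $c$ run over $\eps\lambda r^\gamma\Z\cap[-\lambda,\lambda]$, and let $\phi$ run over $\Phi$.
For each $r$ there are at most $C(1+T_0)\eps^{-1}r^{-d-3}$ choices. Let $\Omega_\lambda$ be the union of
all the corresponding events in (\ref{bad}), for both signs. Then
\begin{equation}\label{union}
P(\Omega_\lambda)\le C(1+T_0)\eps^{-q-1}(1+kK)^q\,r_0\,P(\Lambda\ge\eps\lambda).
\end{equation}

We work on $\{\Lambda\le\lambda\}\setminus\Omega_\lambda$. For one of the above cylinders, consider
\[
v(t,x)=(\lambda r^\gamma)^{-1}u(t_0+r^2t,x_0+rx),
\]
with the matrix $a(\lambda r^\gamma\,\cdot)$. We have $[v]_{\gamma,\overline Q_1}\le1$ and
\[
\cd^\pm\big(v,c/(\lambda r^\gamma),\phi\big)=(\lambda r^{d+\gamma})^{-1}\cd^\pm(u,c,\phi_Q).
\]
Every value of $v$ is within $\eps$ of one of the levels $c/(\lambda r^\gamma)$. By (\ref{defect}) and
(\ref{lip}), $\cd^\pm(v,c',\phi)\le C\eps$ for all $\phi\in\Phi$ and all $c'$ in the range of $v$. We
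fix $\eps$ so that $C\eps\le\kappa$. Lemma \ref{approx} then gives
\begin{equation}\label{oscu}
\osc_{Q_{\theta r}(t_0,x_0)}u\le\lambda(\theta r)^\gamma/L .
\end{equation}

Let $X$ be the supremum of the $\gamma$-H\"older quotients of $u$ over the pairs of points of
$[0,T]\times B_1$ at distance at most $\theta r_0/2$. Two such points at a distance in
$(\theta r/4,\theta r/2]$ lie in the closure of one of the cylinders in (\ref{oscu}). Hence
$X\le4\lambda/L$ on $\{\Lambda\le\lambda\}\setminus\Omega_\lambda$. We fix $r_0$ so that the factor in
front of $P(\Lambda\ge\eps\lambda)$ in (\ref{union}) is at most $\eps^p$. We have proved that
\[
P(X>4\lambda/L)\le P(\Lambda>\lambda)+\eps^pP(\Lambda\ge\eps\lambda),\qquad\lambda>\lambda_0 .
\]

{\bf Step 3}: Multiplying by $p\lambda^{p-1}$ and integrating, we get
$(L/4)^pEX^p\le\lambda_0^p+2E\Lambda^p$. By (\ref{cover}) and the choice of $L$,
\[
\|X\|_p\le\lambda_0+\tfrac12\cz_p(T).
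\]
Finally,
\[
|u|_{\gamma,[0,T]\times B_1}\le X+\Big(1+\frac4{\theta r_0}\Big)\sup_{[0,T]\times B_1}|u| .
\]
Therefore $\cz_p(T)\le\lambda_0+\frac12\cz_p(T)+C\cs_p(T)$. Since $\cz_p(T)$ is finite, the proposition
follows.
\end{proof}

\begin{proposition}\label{const}
There is a constant $C=C(d,\delta,\eta,\gamma)$ such that $K(\Gamma)\le C$ for every $\Gamma$ which
satisfies (R2), and (\ref{ball}) with $N=1$.
\end{proposition}

\begin{proof}
Let $u\in\mathcal U(\Gamma)$. Proposition \ref{key} applies with $k=0$, so that its constant does not
depend on $K$. Combining it with (\ref{interp}) and Lemma \ref{avg}, we obtain
\[
\cs_q(1)\le C\rho^\gamma\big(K(\Gamma)+\cs_q(1)\big)+C(\rho).
\]
We choose $\rho$ with $C\rho^\gamma\le1/3$. Then, with $C_1=C_1(d,\delta,\eta,\gamma)$,
\begin{equation}\label{half}
\|u(1,0)\|_q\le\tfrac12K(\Gamma)+C_1 .
\end{equation}

For $0<R\le1$, put $\Gamma_R(x)=R^{2\eta}\Gamma(Rx)$ and $u_R(t,x)=R^{-\beta}u(R^2t,Rx)$. The covariance
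$\Gamma_R$ again satisfies (R2), and (\ref{ball}) with $N=1$. The field $u_R$ solves the equation with
covariance $\Gamma_R$ and coefficients $a(R^\beta\cdot)$, $h(R^\beta\cdot)$. Every element of
$\mathcal U(\Gamma_R)$ arises in law in this way, and so $K(\Gamma_R)\le K(\Gamma)$. Applying
(\ref{half}) to $u_R$, we get
\[
R^{-\beta}\|u(R^2,0)\|_q\le\tfrac12K(\Gamma)+C_1 .
\]
We take the supremum over $R$ and $u$. Since $K(\Gamma)<\infty$, we conclude that
$K(\Gamma)\le1\vee2C_1$.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{main}
There exists $\gamma_*=\gamma_*(d,\delta)>0$ with the following property. Let $\eta\in(0,1)$,
$0<\gamma<\gamma_*\wedge(1-\eta)$, $p\ge2$ and $T>0$. The solution of any regular equation satisfying
(H1), (H2) and (\ref{ball}) obeys
\begin{equation}\label{est}
\sup_{x\in\R^d}\Big(E\,|u|^p_{\gamma,[0,T]\times B_1(x)}\Big)^{1/p}\le C\big(1+|u_0|_\gamma\big),
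\end{equation}
where $C$ depends only on $d,\delta,\eta,\gamma,p,T,k$ and $N$. In particular, $C$ does not depend on
the regularity of $a,f,h$, on $\Gamma(0)$ or on the period.
\end{theorem}

\begin{proof}
Divide $\Gamma$ by $N$, multiply $h$ by $\sqrt N$, and divide $u$ by a constant depending on $k$ and
$N$. This reduces us to the setting of Proposition \ref{key}, with a new value of $k$. By Proposition
\ref{const}, $K\le C$. Proposition \ref{key} and (\ref{interp}), with $\rho$ small enough, then give
\[
\cz_p(t)\le C\Big(1+|u_0|_\gamma+\sup_{s\le t,\,y}\big\|(u(s),\phi_\rho(\cdot-y))\big\|_p\Big),
\qquad0<t\le T .
\]
We estimate the last term by (\ref{weak}), using Burkholder's inequality, (\ref{mono}), (\ref{ball})
and the linear growth of $A,f,h$. The result is
\[
\cz_p(t)^2\le C(1+|u_0|_\gamma)^2+C\int_0^t\cz_p(s)^2ds .
\]
Gronwall's lemma yields (\ref{est}).
\end{proof}

\begin{theorem}\label{exist}
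Assume (H1), (H2) and (H3). Let $0<\gamma<\gamma_*\wedge(1-\eta)$ and $|u_0|_\gamma<\infty$. Then
(\ref{eq}) has a martingale solution on $\R_+\times\R^d$ which satisfies (\ref{est}) for all $p\ge2$
and $T>0$.
\end{theorem}

\begin{proof}
{\bf Step 1}: We construct regular equations of period $n\ge3$. Let $a_n$ be a mollification of $a$ at
scale $1/n$, so that $A_n\to A$ locally uniformly. Choose bounded Lipschitz functions $f_n,h_n$ which
satisfy (H2) with the constant $2k$ and converge to $f,h$ locally uniformly. Choose smooth $n$-periodic
functions $u_0^n$ with $|u_0^n|_\gamma\le C|u_0|_\gamma$ which converge to $u_0$ locally uniformly.

The function $\chi_n(x)=\prod_i(1-2|x_i|/n)^+$ is non-negative definite. Hence $\chi_n\Gamma$ is a
finite non-negative measure with non-negative Fourier transform. Periodize it with period $n$, and let
$\Gamma_n$ be the convolution of the result with the Fej\'er kernel of order $n^2$ of the torus
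$\R^d/n\Z^d$. Then $\Gamma_n$ satisfies (R2), and (\ref{ball}) with the constant $2^dN$. The Fej\'er
kernels concentrate at the origin, and $\chi_n\to1$ locally uniformly. Together with the uniform bound
(\ref{ball}), this shows that $\Gamma_n\to\Gamma$ vaguely.

{\bf Step 2}: By Theorem \ref{main}, the laws of the corresponding solutions $u_n$ are tight in
$\cc(\R_+\times\R^d)$, endowed with locally uniform convergence. Passing to a subsequence and using
Skorohod's theorem, we may assume that $u_n\to u$ a.s. By Fatou's lemma, $u$ satisfies (\ref{est}).
For $\phi\in\cc_0^\infty(\R^d)$, put
\[
M_t(\phi)=(u(t)-u_0,\phi)-\int_0^t\!\!\int\big[A(u):D^2\phi+f(u)\phi\big]dx\,ds .
\]
The analogous martingales for $u_n$ converge to $M(\phi)$. Their brackets converge to
$\int_0^t\|h(u(s))\phi\|_\ch^2ds$, because $h_n(u_n)\phi\to h(u)\phi$ uniformly on $[0,t]\times\R^d$ and
$\Gamma_n\to\Gamma$ vaguely. The bound (\ref{est}) gives uniform integrability. Hence $M(\phi)$ is a
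continuous martingale with this bracket, for the filtration of $u$.

Let $(\phi_j)$ be a dense sequence of test functions, and choose $c_j>0$ so small that
$(c_jM(\phi_j))_j$ is a square integrable martingale in $l_2$. We apply to it the representation theorem
(\cite{DPZ}, Theorem 8.2). On an extension of the probability space, this gives a cylindrical Wiener
process on the Hilbert space defined by $\|\cdot\|_\ch$, that is, a noise $F$, for which (\ref{weak})
holds.
\end{proof}

\section{Uniqueness of the solution}

In this section we show that the estimate (\ref{est}) implies pathwise uniqueness under a mild
condition on $a$. Denote by $\cb$ the class of solutions for which, for some $\gamma\in(0,1)$, the
left-hand side of (\ref{est}) is finite for all $p$ and $T$. For scalar $a$ the proof is a weighted form
of the classical monotonicity argument (\cite{KR}). For a matrix $a$ we freeze the coefficients on a
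scale given by (\ref{est}).

\begin{theorem}\label{uniq}
Assume (H1) and (H3), and let $f,h$ be Lipschitz. Suppose that $a$ is uniformly continuous, or that
$a(u)$ is a multiple of the identity for every $u$. Then two solutions in $\cb$ with the same noise and
the same initial condition coincide. Consequently, if $|u_0|_\gamma<\infty$ for some $\gamma>0$,
equation (\ref{eq}) has a unique solution in $\cb$ for any given noise $F$.
\end{theorem}

\begin{proof}
The last assertion follows from the first, from Theorem \ref{exist} and from the Yamada--Watanabe
theorem in the form of \cite{Ku}.

Let $u,\tilde u\in\cb$, with a common exponent $\gamma$, and put $z=u-\tilde u$. Then
$A(u)-A(\tilde u)=bz$, where $b=\int_0^1a(\tilde u+sz)ds\in\Sd$. Fix $T$ and set
\[
\tau_n=T\wedge\inf\Big\{t:\ \sup_x(1+|x|)^{-\gamma/4}\big(|u(t)|_{\gamma,B_1(x)}+|\tilde u(t)|_{\gamma,B_1(x)}\big)>n\Big\}.
\]
Summing the moment bounds over a lattice, with $p>4d/\gamma$, we see that a.s. $\tau_n=T$ for large $n$.
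We fix $n$.

{\bf Step 1}: For $R\ge1$, put $\rho=cR^{-1/4}$ and $\lambda=M\rho^{-2}$. The constants $c\le d^{-1/2}$
and $M\ge1$ will be chosen independently of $R$. Take a smooth function $\chi$ supported in $(-1,1)^d$
such that the functions $\chi_j(x)=\chi(x/\rho-j)$, $j\in\Z^d$, satisfy $\sum_j\chi_j^2=1$. Then
$y_j=\chi_jz$ solves
\begin{align*}
dy_j&=\big[D^2:(by_j)-2\dv(zb\nabla\chi_j)+zb:D^2\chi_j+\chi_j(f(u)-f(\tilde u))\big]dt\\
&\quad+\chi_j(h(u)-h(\tilde u))F(dt,x).
\end{align*}
Write $\|\cdot\|$ for the norm of $L_2(\R^d)$, and set $S=(\lambda-\Delta)^{-1}$ and $|y|_*^2=(y,Sy)$.
We have
\[
\|D^2Sy\|\le\|y\|,\qquad\|\nabla Sy\|\le\lambda^{-1/2}\|y\|,\qquad\|Sy\|\le\lambda^{-1/2}|y|_*\le\lambda^{-1}\|y\| .
\]
Let $S(x)\ge0$ be the kernel of $S$. As in \cite{FSS}, the It\^o correction in the norm $|\cdot|_*$ of
a noise term $gF(dt,x)$ is
\[
\int\Gamma(dx)S(x)\int g(y)g(y-x)dy\le\Upsilon(\lambda)\|g\|^2,\qquad
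\Upsilon(\lambda)=\int\frac{\mu(d\xi)}{\lambda+|\xi|^2} .
\]
By (H3), $\Upsilon(\lambda)\downarrow0$ as $\lambda\to\infty$. It\^o's formula in $H^{-1}$ (\cite{KR})
now gives, up to the differential of a martingale,
\begin{equation}\label{ito}
d|y_j|_*^2\le\Big[2(y_j,b:D^2Sy_j)+C\big(M^{-1/2}+\Upsilon(M)\big)\|z\one_{\mathrm{supp}\,\chi_j}\|^2\Big]dt .
\end{equation}

{\bf Step 2}: We always have $(y_j,b:D^2Sy_j)\le C\|y_j\|^2$. We claim that, for a suitable $c$,
\begin{equation}\label{gard}
(y_j,b:D^2Sy_j)\le-\tfrac\delta2\|y_j\|^2+C\lambda|y_j|_*^2\qquad\text{if }|\rho j|\le R\text{ and }t<\tau_n .
\end{equation}
If $b$ is scalar, this follows from $\Delta S=\lambda S-I$ and Young's inequality. Otherwise, let
$b_j=b(t,\rho j)$. Plancherel's theorem gives
\[
(y_j,b_j:D^2Sy_j)\le-\delta\|y_j\|^2+\delta\lambda|y_j|_*^2 .
\]
On the support of $\chi_j$, the functions $u$ and $\tilde u$ differ from their values at $\rho j$ by at
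most $n(2R)^{\gamma/4}(\rho\sqrt d)^\gamma\le2n(c\sqrt d)^\gamma$. Since $a$ is uniformly continuous, we
can choose $c$ so that the Euclidean norm of $b-b_j$ is at most $\delta/2$ there. This proves
(\ref{gard}).

{\bf Step 3}: Let $\omega_j=e^{-\rho|j|}$. Neighbouring weights are comparable, so that
\[
\sum_j\omega_j\|z\one_{\mathrm{supp}\,\chi_j}\|^2\le C\sum_j\omega_j\|y_j\|^2 .
\]
Moreover, $\sum_{|\rho j|>R}\omega_jE\|y_j\|^2\le Ce^{-R/2}$ on $[0,T]$. Put
$m(t)=E\sum_j\omega_j|y_j(t\wedge\tau_n)|_*^2$. For $M$ large enough, (\ref{ito}) and (\ref{gard}) imply
\[
m(t)\le C\lambda\int_0^tm(s)ds+Ce^{-R/2}.
\]
Hence $m(t)\le C\exp(C\lambda T-R/2)$. For $\phi\in\cc_0^\infty(\R^d)$ we write
$(z,\phi)=\sum_j(y_j,\chi_j\phi)$. Schwarz's inequality gives
\[
E(z(t\wedge\tau_n),\phi)^2\le m(t)\sum_j\omega_j^{-1}\big(\lambda\|\chi_j\phi\|^2+\|\nabla(\chi_j\phi)\|^2\big)
\le C_\phi\,\lambda\,e^{C\lambda T-R/2}.
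\]
Since $\lambda=Mc^{-2}R^{1/2}$, the right-hand side tends to zero as $R\to\infty$. Letting $n\to\infty$,
we conclude that $z=0$.
\end{proof}

\section{Optimal exponents and necessity of the condition on the noise}

In this section we determine the H\"older exponent when $a$ is continuous. It is the one found in
\cite{SaS} and \cite{FSS} for equations whose leading part is linear.

\begin{theorem}\label{opt}
Assume (H1), (H2) and (H3), and let $a$ be continuous. Then any solution of (\ref{eq}) is a.s. locally
$\gamma$-H\"older continuous on $(0,\infty)\times\R^d$, for every $\gamma<1-\eta$.
\end{theorem}

\begin{proof}
Fix $\gamma\in(0,1-\eta)$ and $R,n>0$. Let $\tau=n\wedge\inf\{t:\sup_{B_R}|u(t)|>n\}$ and
\[
V(t,x)=\int_0^{t\wedge\tau}\!\!\int_{B_R}G_{t-s}(x-y)h(u(s,y))F(ds,dy).
\]
This is the stochastic convolution of a bounded predictable field. Under (H3) it has a locally
$\gamma$-H\"older continuous version (\cite{SaS}). Almost surely, $w=u-V$ satisfies
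\[
\partial_tw=D^2:(A(u)-VI)+f(u)
\]
in the sense of distributions on $(0,\tau)\times B_R$. We fix such a path. The estimates below are
uniform for $z_0=(t_0,x_0)$ in a compact subset of this cylinder.

Let $\bar w_r$ be the mean of $w$ over $Q=Q_r(z_0)$, and let $X(r)=|Q|^{-1/2}\|w-\bar w_r\|_{L_2(Q)}$.
Put $a_0=a(u(z_0))$, $m=\bar w_r+V(z_0)$ and
\[
M=A(u)-A(m)-a_0(u-m)+(a_0-I)(V-V(z_0)).
\]
Then $\partial_tw-a_0:D^2w=D^2:M+f(u)$. Given $\eps>0$, the continuity of $a$ and $u$ shows that
$|M|\le\eps|w-\bar w_r|+Cr^\gamma$ on $Q$, for all small $r$. Let $w_1$ solve
\[
\partial_tw_1-a_0:D^2w_1=D^2:(M\one_Q)+f(u)\one_Q
\]
on $(t_0-r^2,t_0)\times\R^d$, with zero initial value. The Fourier transform in $x$ and Young's
inequality in $t$ give
\[
|Q|^{-1/2}\|w_1\|_{L_2(Q)}\le C\big(\eps X(r)+r^\gamma\big).
\]
The function $w-w_1$ solves a homogeneous equation with constant coefficients in $Q$. By the interior
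estimates for its derivatives, we obtain, for $\theta\le1/2$,
\[
X(\theta r)\le C(d,\delta)\,\theta X(r)+C_\theta\big(\eps X(r)+r^\gamma\big).
\]
We choose $\theta$, and then $\eps$, so that $C(d,\delta)\theta+C_\theta\eps\le\theta^\gamma/2$.
Iteration yields $X(r)\le Cr^\gamma$. By Campanato's characterization of H\"older spaces, $w$ is locally
$\gamma$-H\"older continuous, and so is $u$. It remains to let $n\to\infty$ and then $R\to\infty$.
\end{proof}

We finish with the converse. For the linear equation with additive noise, the necessity of (H3) is due
to Khoshnevisan and Sanz-Sol\'e \cite{KS}.

\begin{theorem}\label{nec}
Assume (H1) and (H2). Let $u$ be a solution of (\ref{eq}) and let $\gamma\in(0,1)$. Suppose that, with
positive probability, $u$ is $\gamma$-H\"older continuous near some point at which $h(u)\ne0$. Then
(H3) holds for every $\eta\in(1-\gamma,1)$.
\end{theorem}

\begin{proof}
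By continuity, there are a point $z_0=(t_0,x_0)$ with rational coordinates and an event $\Omega_0$ of
positive probability on which the assumption holds at $z_0$. Take non-zero, non-negative functions
$\alpha\in\cc_0^\infty((0,1))$ and $\psi\in\cc_0^\infty(B_1)$, and set
\[
\phi_r(t,x)=\alpha\Big(\frac{t-t_0}{r^2}\Big)\psi\Big(\frac{x-x_0}r\Big).
\]
For some $c>0$, the variance of $F(\phi_r)$ satisfies
\[
s_r^2=r^{2+2d}\int\alpha^2dt\int|\widehat\psi(r\xi)|^2\mu(d\xi)\ge c\,r^{2+2d}\mu(B_{c/r}).
\]
By (\ref{weak}) and integration by parts in time, $I_r=\iint h(u)\phi_rF(dt,dx)$ is equal to
\[
-\iint\big[(u-u(z_0))\partial_t\phi_r+\big(A(u)-A(u(z_0))\big):D^2\phi_r+f(u)\phi_r\big]dx\,dt .
\]
Therefore $I_r=O(r^{d+\gamma})$ on $\Omega_0$.

Suppose that $s_r/r^{d+\gamma}\to\infty$ along a sequence $r\to0$. By (\ref{mono}), the stochastic
integral $(I_r-h(u(z_0))F(\phi_r))/s_r$ has bracket at most the supremum of $|h(u)-h(u(z_0))|^2$ over
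the support of $\phi_r$. It thus tends to zero in probability. It follows that
$\one_{\Omega_0}F(\phi_r)/s_r\to0$ in probability. This is impossible, since $F(\phi_r)/s_r$ is a
standard normal variable and $P(\Omega_0)>0$.

Hence $s_r=O(r^{d+\gamma})$, which means that $\mu(B_R)=O(R^{2-2\gamma})$ as $R\to\infty$. A dyadic
decomposition gives (H3) for every $\eta>1-\gamma$.
\end{proof}

\begin{remark}
Let $\eta_c$ be the infimum of the values of $\eta$ for which (H3) holds. If $a$ is continuous, Theorems
\ref{opt} and \ref{nec} show that, a.s., the local H\"older exponent of $u$ is exactly $1-\eta_c$ at
every point with $t>0$ and $h(u)\ne0$. For the Riesz kernel it is $1-\alpha/2$. If
$1-\eta_c\le\gamma_*$, the range of exponents in Theorem \ref{exist} is already optimal, up to the
endpoint, for measurable $a$.
\end{remark}

\end{document}
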